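\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Radial and nonradial solutions for nonlinear scalar field equations: a short proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}
\textbf{Abstract.} We consider the scalar field equation
\begin{equation*}
-\Delta u=g(u)\ \textrm{ in }\RR^N,\qquad N\ge 2,
\end{equation*}
where $g$ is odd, subcritical at infinity, and comparable to $-s^q$ for small $s>0$, with $0<q<2^*-1$. Lu and Liu recently obtained a radial least energy solution, infinitely many radial solutions and, for $N\ge4$, nonradial solutions. We give a short proof of their theorems in full. Dilating an almost optimal minimax map produces a Palais--Smale sequence with bounded gradients. One test function bounds the rest of the norm, and the Borsuk--Ulam theorem shows that the minimax values diverge. The proof needs no augmented functional, perturbed equation, comparison functional, genus or decomposition theorem.
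\end{flushleft}

\section{Introduction}

Let $N\ge2$. Put $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N=2$, and fix $0<q<2^*-1$. This paper concerns the equation
\begin{equation}\label{main}
-\Delta u=g(u)\ \textrm{ in }\RR^N,\qquad u\in E,
\end{equation}
where $E$ is the completion of $C_0^\infty(\RR^N)$ for the norm $\|v\|_E=\|\nabla v\|_2+\|v\|_{q+1}$. Throughout, $g:\RR\to\RR$ is continuous and odd, $G(s)=\int_0^sg$, and
\begin{enumerate}
\item[(g1)] $-\infty<\liminf_{s\to0^+}g(s)/s^q\le\limsup_{s\to0^+}g(s)/s^q=-2m<0$;
\item[(g2)] as $s\to\infty$, $g(s)=o(s^{2^*-1})$ if $N\ge3$, and $g(s)=O(e^{\alpha s^2})$ for every $\alpha>0$ if $N=2$;
\item[(g3)] there is $s_0>0$ with $G(s_0)>0$.
\end{enumerate}

For $q=1$ and $N\ge3$, a least energy solution and infinitely many radial solutions were found by Berestycki and Lions \cite{BL1,BL2}, after earlier work of Strauss \cite{STR}. The plane was treated by Berestycki, Gallou\"et and Kavian \cite{BGK}. These papers use constrained variational problems. Jeanjean and Tanaka \cite{JT} identified the least energy with the mountain pass value of
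\begin{equation*}
I(v)=\frac12\int_{\RR^N}|\nabla v|^2dx-\int_{\RR^N}G(v)\,dx .
\end{equation*}
Hirata, Ikoma and Tanaka \cite{HIT} then obtained the radial solutions from $I$, by means of Jeanjean's augmented functional \cite{J97} and a comparison functional. Their method grew into a deformation theory under a Palais--Smale--Pohozaev condition \cite{HT,IK}.

The symmetries that give nonradial solutions are due to Bartsch and Willem \cite{BW} and to Lorca and Ubilla \cite{LU}. Under (g1)--(g3) with $q=1$, such solutions were found by Mederski \cite{M1}, using critical point theory on the Pohozaev manifold and a profile decomposition. Jeanjean and Lu \cite{JLU} gave a second proof, which combines the monotonicity trick, a decomposition theorem and a comparison functional. For $N\ge3$, Mederski \cite{M2} allowed much more general behavior at $s=0$ through an approximation of $g$. Ji and Luo \cite{JIL} recently used the theorem of \cite{IK} and a different group to obtain infinitely many nonradial solutions in $\RR^5$.

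Lu and Liu \cite{LL} extended the method of \cite{HIT} to all $N\ge2$ and $0<q<2^*-1$. The three theorems below are theirs, and our purpose is to simplify the proof of the two existence theorems. The first theorem is a tool for the plane. Its part (i) goes back to Edmunds and Ilyin \cite{EI}.

\begin{theorem}\label{thm-plane}
Let $N=2$ and $v\in E$.
\begin{enumerate}
\item[(i)] For $q+1\le p<\infty$,
$$\|v\|_p\le C(q,p)\,\|\nabla v\|_2^{1-\frac{q+1}p}\|v\|_{q+1}^{\frac{q+1}p},$$
where $C(q,p)=2(1+\Gamma(p/2+1))^{1/p}\le Q\sqrt p$ with $Q$ independent of $p$.
\item[(ii)] If $k\ge\max\{0,q-1\}$ and $\|\nabla v\|_2\le1$, then, with $C=C(k,q)$,
$$\int_{\RR^2}|v|^k(e^{v^2}-1)\,dx\le C\,\|\nabla v\|_2^{k+1-q}\|v\|_{q+1}^{q+1}.$$
\end{enumerate}
\end{theorem}

Let $D_n$ be the closed unit ball of $\RR^n$. For a closed subspace $H$ of $E$, set
\begin{gather*}
\Gamma_n^H=\{\gamma\in C(D_n,H)\ |\ \gamma\textrm{ is odd and }I(\gamma(\xi))<0\textrm{ for }\xi\in\partial D_n\},\\
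c_n^H=\inf_{\gamma\in\Gamma_n^H}\max_{\xi\in D_n}I(\gamma(\xi)).
\end{gather*}
We write $E_r$ for the space of radial functions in $E$.

\begin{theorem}\label{thm-radial}
Assume (g1)--(g3). For every $n\ge1$, \eqref{main} has a radial solution $\bar u_n$ with $I(\bar u_n)=c_n^{E_r}$, and $c_n^{E_r}\to\infty$. The solution $\bar u_1$ is nonnegative and has the least energy among all nontrivial solutions in $E$.
\end{theorem}

For $N\ge4$ and $2\le M\le N/2$, write $x=(x^1,x^2,x^3)\in\RR^M\times\RR^M\times\RR^{N-2M}$ and $\tau x=(x^2,x^1,x^3)$. Let $X_\tau=\{v\in E\ |\ v\circ\tau=-v\}$. Its nonzero elements are nonradial and change sign. Let $E_1$ and $E_2$ consist of the functions in $E$ that are invariant under
$$\OO_1=\OO(M)\times\OO(M)\times\mathrm{id}\quad\textrm{and}\quad\OO_2=\OO(M)\times\OO(M)\times\OO(N-2M),$$
respectively. The last factor is omitted when $N=2M$.

\begin{theorem}\label{thm-nonradial}
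Assume (g1)--(g3).
\begin{enumerate}
\item[(i)] Let $N\ge5$ and $N-2M\ge1$. Among the nontrivial solutions of \eqref{main} in $X_\tau\cap E_1$ there is one, $\tilde u$, of least energy, and $I(\tilde u)>2c_1^{E_r}$.
\item[(ii)] Let $N=4$ or $N\ge6$, and $N-2M\ne1$. There are nontrivial solutions $\hat u_n\in X_\tau\cap E_2$ with $I(\hat u_n)\to\infty$. The first has the least energy among the nontrivial solutions in $X_\tau\cap E_2$, and $I(\hat u_1)>2c_1^{E_r}$.
\end{enumerate}
\end{theorem}

Our proof rests on the following identity for the dilation $(t\star v)(x)=v(x/t)$:
\begin{equation}\label{key}
I(t\star v)+\frac{t^2-1}2\,\|\nabla(t\star v)\|_2^2=t^NI(v).
\end{equation}
Dilate an almost optimal $\gamma\in\Gamma_n^H$ by a factor $t$ slightly larger than $1$. By \eqref{key}, the new map is still almost optimal, and the gradient is bounded wherever its energy is at least $c_n^H$. The ordinary deformation lemma for $I$ then gives a Palais--Smale sequence with bounded gradients. This is Struwe's monotonicity trick \cite{S88,J99} in a situation where the dependence on the parameter is explicit. No parameter values have to be discarded, and the second limit through solutions of perturbed equations, needed in \cite{JLU,BIMM}, disappears. No deformation on $\RR\times H$, as in \cite{HIT,IK,LL}, is required either.

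Four other steps become shorter.
\begin{enumerate}
\item[(a)] One test function bounds the $L^{q+1}$ norm in every dimension. It replaces the rescaling and contradiction argument used for $N=2$ in \cite{LL}.
\item[(b)] One formula gives an element of $\Gamma_n^H$ in every symmetry class. It replaces the construction of \cite[Theorem 10]{BL2} and its nonradial adaptations in \cite{JLU,LL}.
\item[(c)] The divergence of $c_n^H$ follows directly from the Borsuk--Ulam theorem, by the intersection idea behind Bartsch's fountain theorem \cite{BA}. It replaces the comparison functional and genus argument of \cite{HIT,LL}, or the iterated deformations of \cite{BIMM}.
\item[(d)] A two-piece variant of the path in \cite{JT} identifies the least energy in every dimension. The strict bounds in Theorem~\ref{thm-nonradial} follow from a direct use of Mari\c s's reflection argument \cite{MA}, so the symmetry theorem of \cite{BJM} and the maximum principle are not needed.
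\end{enumerate}
We claim no novelty for the preliminary lemmas, which are versions of known results and are credited where they appear. Besides basic facts on Sobolev spaces and Schwarz symmetrization, we quote only local elliptic regularity, the quantitative deformation lemma and the Borsuk--Ulam theorem.

Section 2 contains the preliminary lemmas and the proof of Theorem~\ref{thm-plane}. Section 3 produces the solutions. Section 4 studies the level $c_1^H$ and assembles the proofs of Theorems~\ref{thm-radial} and~\ref{thm-nonradial}. Section 5 shows that $c_n^H\to\infty$. Integrals are over $\RR^N$ unless indicated, $C$ denotes varying constants, and
$$T(v)=\tfrac12\|\nabla v\|_2^2,\qquad V(v)=\int G(v),\qquad P(v)=(N-2)T(v)-NV(v).$$
From now on the space $H$, a group $\OO$ and a subspace $Y\subset\RR^N$ are given by one of the following cases:
\begin{enumerate}
\item[(H1)] $H=E_r$, $\OO=\OO(N)$, $Y=\{0\}$;
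\item[(H2)] $H=X_\tau\cap E_2$ with $N-2M\ne1$, $\OO=\OO_2$, $Y=\{0\}$;
\item[(H3)] $H=X_\tau\cap E_1$ with $N-2M\ge1$, $\OO=\OO_1$, $Y=\{x\ |\ x^1=x^2=0\}$.
\end{enumerate}
In each case $H$ is preserved by dilations and by translations along $Y$.

\section{Preliminaries}

Truncation, cut-off and mollification show that $E=\{v\in L^{q+1}\ |\ \nabla v\in L^2\}$. This space is separable and reflexive, and it embeds in $H^1_{loc}$. Hence a weakly convergent sequence converges in $L^1_{loc}$, and almost everywhere along a subsequence. Schwarz symmetrization of $|v|$ preserves the distribution of $|v|$ and does not increase $T$. By (g1) we can fix $\delta>0$ such that
\begin{equation}\label{delta}
-C|s|^{q+1}\le g(s)s\le-m|s|^{q+1}\qquad\textrm{for }|s|\le2\delta .
\end{equation}

For the plane we use Moser's substitution \cite{MOS}, as in \cite{AT,LL}.

\begin{lemma}\label{moser}
Let $N=2$, $a,L>0$, $v\in E$, $\|\nabla v\|_2\le L$ and $A=\{|v|>a\}$. For every nondecreasing $\Phi:[0,\infty)\to[0,\infty)$,
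\begin{gather}
\int_A\Phi(|v|)\le|A|\int_0^\infty\Phi\big(a+L\sqrt{t/(4\pi)}\,\big)e^{-t}\,dt,\label{inside}\\
|A|\le C(a,L,q)\int_{\{|v|\le a\}}|v|^{q+1}.\label{outside}
\end{gather}
\end{lemma}
\begin{proof}
We may assume that $v=v(r)\ge0$ is radial and nonincreasing, and that $|A|=\pi R^2>0$. Then $v(R)=a$, and the Cauchy--Schwarz inequality gives
$$|v(Re^{-t/2})-a|\le L\sqrt{|t|/(4\pi)}\qquad(t\in\RR).$$
In the variable $t$ the area element is $|A|e^{-t}dt$. The range $t>0$ yields \eqref{inside}. For $-\pi a^2/L^2\le t\le0$ we have $a/2\le v\le a$. This range is an annulus of area $(e^{\pi a^2/L^2}-1)|A|$, which yields \eqref{outside}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-plane}]
Let $v\ne0$, $\lambda=\|\nabla v\|_2$ and $w=v/\lambda$. We apply \eqref{inside} to $w$ with $a=L=1$, noting that $|A|\le\int_A|w|^{q+1}$.

(i) Use $|w|^p\le|w|^{q+1}$ outside $A$, and $(1+\sqrt t)^p\le2^p(1+t^{p/2})$ in \eqref{inside}. This gives $\|w\|_p^p\le C(q,p)^p\|w\|_{q+1}^{q+1}$, which is the stated inequality. The bound on $C(q,p)$ follows from Stirling's formula.

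(ii) Since $\lambda\le1$, the integrand is at most $\lambda^{k+2}\Phi(|w|)$, where $\Phi(s)=s^{k+2}e^{s^2}$. For this $\Phi$ the right side of \eqref{inside} is finite, and $\Phi(s)\le es^{q+1}$ for $s\le1$. So $\int\Phi(|w|)\le C\|w\|_{q+1}^{q+1}=C\lambda^{-q-1}\|v\|_{q+1}^{q+1}$.
\end{proof}

For $L>0$ put $\Phi_L(s)=|s|^{2^*}$ if $N\ge3$ and $\Phi_L(s)=e^{s^2/L^2}$ if $N=2$. By Sobolev's inequality or Lemma~\ref{moser}, for every $a>0$,
\begin{equation}\label{large}
\int_{\{|v|>a\}}\Phi_L(v)\le C(a,L)\Big(1+\int_{\{|v|\le a\}}|v|^{q+1}\Big)\qquad\textrm{if }\|\nabla v\|_2\le L .
\end{equation}
Call a continuous function $f$ \emph{subcritical} if $f(s)=o(\Phi_L(s))$ as $|s|\to\infty$, for every $L$. Examples are $G(s)$, $g(s)s$ and $|s|^{q+1}$. In particular $G(v)\in L^1$ for $v\in E$. The next lemma is a form of Strauss's compactness lemma \cite{STR}. Convergence in measure always refers to the whole of $\RR^N$.

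\begin{lemma}\label{strauss}
Let $f$ be subcritical and vanish near $0$. Then $\int|f(v)|$ is bounded on bounded subsets of $E$. If $\{v_i\}$ is bounded in $E$ and tends in measure to $v\in E$, then $f(v_i)\to f(v)$ in $L^1$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{large}. Let $f=0$ on $[-a,a]$, and let $L$ bound the norms of $v_i$ and $v$. Given $\eps>0$, write $f=f_1+f_2$, where both terms are continuous and vanish on $[-a,a]$, $f_1$ has compact support, and $|f_2|\le\eps\Phi_L$. By \eqref{large}, $f_2$ contributes at most $C\eps$. The functions $f_1(v_i)-f_1(v)$ are uniformly bounded and tend to $0$ in measure. They vanish outside the sets $\{|v_i|>a\}\cup\{|v|>a\}$, whose measures are bounded. Hence they tend to $0$ in $L^1$.
\end{proof}

The following facts are standard; compare \cite{BL1,PAL}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $I\in C^1(E,\RR)$. If $v_i\rightharpoonup v$, then $I'(v_i)\varphi\to I'(v)\varphi$ for all $\varphi\in E$.
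\item[(ii)] Every critical point of $I|_H$ solves \eqref{main}.
\item[(iii)] Every solution $u$ of \eqref{main} is of class $C^1$ and satisfies $P(u)=0$. Equivalently, $NI(u)=\|\nabla u\|_2^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $g=g_0+g_\infty$ with continuous terms, $g_0$ compactly supported and $g_\infty$ vanishing near $0$. As $|g_0(s)|\le C|s|^q$, the map $v\mapsto g_0(v)$ from $E$ to $L^{(q+1)/q}$ is continuous and bounded on bounded sets. If $N\ge3$, then $|g_\infty(s)|\le C|s|^{2^*-1}$, so the same holds for $g_\infty$ with values in $L^{2^*/(2^*-1)}$. If $N=2$, it holds for $g_\infty$ with values in $L^{(q+1)/q}$, by Lemma~\ref{strauss} applied to $|g_\infty|^{(q+1)/q}$. These spaces embed in $E^*$, and $V(v+\varphi)-V(v)=\int_0^1\!\int g(v+t\varphi)\varphi\,dx\,dt$. So $V$ is $C^1$. The second claim holds because a bounded sequence in $L^p$, $1<p<\infty$, that converges almost everywhere converges weakly.

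(ii) Let $u\in H$ and $\varphi\in E$. The number $I'(u)\varphi$ does not change when $\varphi$ is replaced by its average $\bar\varphi$ over $\OO$ or, in cases (H2) and (H3), by $\frac12(\bar\varphi-\bar\varphi\circ\tau)$. The resulting function lies in $H$.

(iii) We have $g(u)\in L^p_{loc}$ for all $p<\infty$. For $N=2$ this follows from \eqref{large}. For $N\ge3$ we use the Brezis--Kato theorem \cite[Lemma B.3]{SB}: a weak solution $u\in H^1_{loc}$ of $-\Delta u=g(u)$ with $|g(u)|\le b(x)(1+|u|)$ and $b\in L^{N/2}_{loc}$ lies in every $L^p_{loc}$, $p<\infty$. Here $b=C(1+|u|^{2^*-2})$. Therefore $u\in W^{2,p}_{loc}$ for all $p<\infty$, and $u\in C^1$. Take $\chi\in C_0^\infty$ equal to $1$ on the unit ball, multiply the equation by $\chi(x/R)\,x\cdot\nabla u$, and integrate by parts. This gives $|P(u)|\le C\int_{|x|>R}(|\nabla u|^2+|G(u)|)$. Let $R\to\infty$.
\end{proof}

The last lemma combines Lieb's translation lemma \cite{LIEB} with the orbit counting of Lions \cite{LIONS}.

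\begin{lemma}\label{lieb}
If $\{v_i\}$ is bounded in $H$ and does not tend to $0$ in measure, then there are $y_i\in Y$ such that a subsequence of $v_i(\cdot+y_i)$ has a nonzero weak limit. In particular, in cases (H1) and (H2), weak convergence in $H$ implies convergence in measure.
\end{lemma}
\begin{proof}
For some $a>0$ and along a subsequence, the sets $A_i=\{|v_i|>2a\}$ satisfy $a\le|A_i|\le C$. The functions $w_i=(|v_i|-a)_+$ vanish outside sets of bounded measure, so they are bounded in $W^{1,1}(\RR^N)$ by H\"older's inequality. On each unit cube $K$ of the integer lattice, Sobolev's inequality gives
$$a\,|A_i\cap K|^{1-1/N}\le C\|w_i\|_{W^{1,1}(K)} .$$
Multiplying by $|A_i\cap K|^{1/N}$ and summing, we get $a^2\le C\sup_K|A_i\cap K|^{1/N}$. So there are cubes $K_i$ and $b>0$ with $|A_i\cap K_i|\ge b$.

Since $A_i$ is $\OO$-invariant, $K_i$ has at most $C/b$ pairwise disjoint images under $\OO$. The orbit of any point $x$ contains a circle of radius at least $\dist(x,Y)/\sqrt3$, so $\dist(K_i,Y)$ is bounded. Choose $y_i\in Y$ so that all $K_i-y_i$ lie in one ball. The integral of $|v_i(\cdot+y_i)|$ over this ball is at least $2ab$, so every weak limit is nonzero. For the last claim, subtract the weak limit.
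\end{proof}

\section{Mountain pass structure and dilation of minimax maps}

The map $(t,v)\mapsto t\star v$ is continuous from $(0,\infty)\times H$ to $H$, and
\begin{equation}\label{scale}
I(t\star v)=t^{N-2}T(v)-t^NV(v),
\end{equation}
which implies \eqref{key}. The function $F(s)=\big(G(s)+\frac m{q+1}|s|^{q+1}\big)_+$ is subcritical and vanishes near $0$, and
\begin{equation}\label{lower}
I(v)\ge T(v)+\frac m{q+1}\|v\|_{q+1}^{q+1}-\int F(v).
\end{equation}

\begin{lemma}\label{geometry}
For every $n\ge1$, $\Gamma_n^H\ne\emptyset$ and $c_n^H>0$.
\end{lemma}
\begin{proof}
Let $h(x)=1$ in case (H1) and $h(x)=|x^1|^2-|x^2|^2$ otherwise. For $k\ge1$ define odd continuous maps $\gamma_k:D_n\to H$ by
$$\gamma_k(\xi)=s_0\tanh(kw_\xi),\qquad w_\xi(x)=h(x)\sum_{j=1}^n\xi_j(1-|x|^2)_+^j .$$
If $\xi\ne0$, then $w_\xi$ is a nonzero polynomial on the unit ball $B$ of $\RR^N$, so $w_\xi\ne0$ almost everywhere in $B$. Thus, whenever $\xi^{(k)}\to\xi$ in $\partial D_n$ and $k\to\infty$, we have $|\gamma_k(\xi^{(k)})|\to s_0$ almost everywhere in $B$. By dominated convergence, $V(\gamma_k(\xi^{(k)}))\to G(s_0)|B|>0$. Since $\partial D_n$ is compact, it follows that $\min_{\partial D_n}V\circ\gamma_k>0$ for some $k$. By \eqref{scale}, $t\star\gamma_k\in\Gamma_n^H$ for large $t$.

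Next, $F(s)\le C|s|^{2^*}$ if $N\ge3$, and $F(s)\le C|s|^{q+1}(e^{s^2}-1)$ if $N=2$. By Sobolev's inequality or Theorem~\ref{thm-plane}(ii), there is $\rho>0$ such that $\int F(v)\le\frac12T(v)$ for $\|v\|_E\le\rho$. By \eqref{lower}, $I$ is nonnegative on this ball and has a positive infimum on its boundary. Every $\gamma\in\Gamma_n^H$ has $\gamma(0)=0$ and leaves the ball, so $c_n^H>0$.
\end{proof}

We use the quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{WI} in the following form. Let $I$ be an even $C^1$ functional on a Banach space $H$, let $S=-S\subset H$, $c\in\RR$ and $\eps>0$. Suppose that no $u\in H$ satisfies
\begin{equation}\label{almost}
|I(u)-c|\le2\eps,\qquad\dist(u,S)\le2\sqrt\eps,\qquad\|I'(u)\|_{H^*}<8\sqrt\eps .
\end{equation}
Then there is an odd continuous map $\eta:H\to H$ such that $I\circ\eta\le I$ on $H$, and $I\circ\eta\le c-\eps$ on $S\cap\{I\le c+\eps\}$.

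\begin{lemma}\label{dilation}
Let $c=c_n^H$. There is a sequence $\{u_i\}\subset H$ with
\begin{equation}\label{PS}
I(u_i)\to c,\qquad\|I'(u_i)\|_{H^*}\to0,\qquad\limsup_{i\to\infty}\|\nabla u_i\|_2^2\le Nc .
\end{equation}
If $H=E_r$ and $n=1$, we may also require $\|\min\{u_i,0\}\|_{q+1}\to0$.
\end{lemma}
\begin{proof}
For $t>1$ choose $\gamma\in\Gamma_n^H$ with $\max I\circ\gamma\le c+(t-1)^2$, and define $\eps>0$ by $c+\eps=t^N(c+(t-1)^2)$. By \eqref{key}, the map $\beta=t\star\gamma$ belongs to $\Gamma_n^H$, and
$$I(v)+\frac{t^2-1}2\|\nabla v\|_2^2\le c+\eps\qquad\textrm{for all }v\in\beta(D_n).$$
On the symmetric set $S=\{v\in\beta(D_n)\ |\ I(v)\ge c\}$ we therefore have
$$\|\nabla v\|_2^2\le\frac{2\eps}{t^2-1}.$$
Some $u$ satisfies \eqref{almost}. Otherwise $\eta\circ\beta$ would be an element of $\Gamma_n^H$ along which $I<c$ everywhere. As $t\downarrow1$ we have $\eps\to0$ and $2\eps/(t^2-1)\to Nc$, which gives \eqref{PS}.

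If $H=E_r$ and $n=1$, first replace $\gamma(\xi)$ by $\mathrm{sgn}(\xi)|\gamma(\xi)|$. This map lies in $\Gamma_1^H$ and has the same energies. Each element of $S$ now has one sign. After replacing $u$ by $-u$ if necessary, $\dist(u,S)\le2\sqrt\eps$ gives $\|\min\{u,0\}\|_{q+1}\le2\sqrt\eps$.
\end{proof}

\begin{lemma}\label{bounded}
Every sequence in $H$ satisfying \eqref{PS} is bounded.
\end{lemma}
\begin{proof}
Take an odd $\phi\in C_0^1(-2\delta,2\delta)$ with $\phi(s)s\ge0$, and $\phi(s)=s$ for $|s|\le\delta$. Then $\phi(u_i)\in H$ and $\|\phi(u_i)\|_E\le C\|u_i\|_E$. By \eqref{delta} and the gradient bound,
\begin{align*}
m\int_{\{|u_i|\le\delta\}}|u_i|^{q+1}&\le-\int g(u_i)\phi(u_i)\\
&=I'(u_i)\phi(u_i)-\int\phi'(u_i)|\nabla u_i|^2\le C(1+\|u_i\|_{q+1}).
\end{align*}
Since $|s|^{q+1}\le C\Phi_L(s)$ for $|s|>\delta$, \eqref{large} now gives $\|u_i\|_{q+1}^{q+1}\le C(1+\|u_i\|_{q+1})$. As $q>0$, the sequence is bounded.
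\end{proof}

\begin{theorem}\label{solutions}
In cases (H1) and (H2), there is a solution $u\in H$ with $I(u)=c_n^H$. It can be taken nonnegative if $H=E_r$ and $n=1$. In case (H3), there is a nontrivial solution $u\in H$ with $I(u)\le c_n^H$.
\end{theorem}
\begin{proof}
Take $\{u_i\}$ from Lemma~\ref{dilation}. By Lemma~\ref{bounded} we may assume that $u_i\to u$ weakly and almost everywhere. By Lemma~\ref{basic}, $u$ is a solution.

Suppose first that $u_i\to u$ in measure. Let $f(s)=g(s)s+m|s|^{q+1}$. By \eqref{delta}, Lemma~\ref{strauss} applies to the positive part of $f$. Fatou's lemma applies to the negative part. Since $I'(u_i)u_i\to0=I'(u)u$, we get
\begin{align*}
\limsup_{i\to\infty}\big(\|\nabla u_i\|_2^2+m\|u_i\|_{q+1}^{q+1}\big)&=\limsup_{i\to\infty}\int f(u_i)\\
&\le\int f(u)=\|\nabla u\|_2^2+m\|u\|_{q+1}^{q+1}.
\end{align*}
Both norms are weakly lower semicontinuous, so each of them converges to the corresponding norm of $u$. By uniform convexity of $L^2$ and $L^{q+1}$, $u_i\to u$ in $E$. Hence $I(u)=c_n^H$, and $u\ge0$ if $\|\min\{u_i,0\}\|_{q+1}\to0$. By Lemma~\ref{lieb}, this settles (H1) and (H2).

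In case (H3), the same argument shows that $u_i$ does not tend to $0$ in measure, because $c_n^H>0=I(0)$. Translations along $Y$ preserve \eqref{PS}, so by Lemma~\ref{lieb} we may assume that $u\ne0$. Then Lemma~\ref{basic}(iii) and \eqref{PS} give $NI(u)=\|\nabla u\|_2^2\le Nc_n^H$.
\end{proof}

\section{Analysis of the least energy level}

On the open set $\{V>0\}\subset E$ define $J(v)=\sup_{t>0}I(t\star v)$. By \eqref{scale}, $J=T$ if $N=2$. If $N\ge3$, then $J=\kappa_NT^{N/2}V^{1-N/2}$ with a constant $\kappa_N>0$, and the supremum is attained at $t=1$ when $P(v)=0$. For $N\ge3$, the next lemma with $H=E_r$ is the Sobolev type inequality studied in \cite{M2}.

\begin{lemma}\label{path}
Let $v\in H$. If $V(v)>0$, then $c_1^H\le J(v)$. If $v\ne0$ and $P(v)=0$, then $c_1^H\le I(v)$. When $H=E_r$, both statements hold for all $v\in E$.
\end{lemma}
\begin{proof}
Let $V(v)>0$ and $\eps>0$. Follow the segment from $0$ to $\eps\star v$, and then the curve $t\star v$, $t\ge\eps$, until $I$ is negative. The odd extension of this path is an element of $\Gamma_1^H$. On the curve $I\le J(v)$. On the segment, for $0\le s\le1$,
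$$I(s(\eps\star v))\le I(\eps\star v)+\eps^N\big(V(v)-V(sv)\big)\le J(v)+C\eps^N .$$
Letting $\eps\to0$ gives $c_1^H\le J(v)$. Symmetrization preserves $V$ and does not increase $J$, so $c_1^{E_r}\le J$ on all of $\{V>0\}$.

Now let $v\ne0$ and $P(v)=0$. If $N\ge3$, then $V(v)>0$ and $J(v)=I(v)$, and we are done. If $N=2$, then $H=E_r$ and $V(v)=0$. By \eqref{outside}, the set $\{0<|v|\le\delta\}$ has positive measure, so $V'(v)\ne0$ by \eqref{delta}. Thus $v$ is a limit in $E$ of functions $w$ with $V(w)>0$, and $c_1^{E_r}\le T(w)\to T(v)=I(v)$.
\end{proof}

The reflection in the next proof is taken from Mari\c s \cite{MA}.

\begin{lemma}\label{strict}
Every nontrivial solution $u\in X_\tau\cap E_1$ satisfies $I(u)>2c_1^{E_r}$.
\end{lemma}
\begin{proof}
Here $N\ge4$. Put $c=c_1^{E_r}$. We first note that
\begin{equation}\label{minimizer}
w\in E\setminus\{0\},\quad P(w)=0,\quad I(w)=c\quad\Longrightarrow\quad w\in C^1(\RR^N).
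\end{equation}
Indeed, by Lemma~\ref{path} such a $w$ minimizes both $J$ and $J-I$ on $\{V>0\}$. These functionals are $C^1$, so $I'(w)=J'(w)=0$, and Lemma~\ref{basic}(iii) applies.

The function $u$ is $C^1$, and its symmetries force it to vanish where $|x^1|=|x^2|$. Let $v=u$ on $\{|x^1|>|x^2|\}$ and $v=0$ elsewhere. Then $v\in E_1\setminus\{0\}$, $T(u)=2T(v)$ and $V(u)=2V(v)$. So $P(v)=0$, and $I(u)=2I(v)\ge2c$ by Lemma~\ref{path}.

Suppose that $I(v)=c$, and let $e$ be a unit vector in $\RR^{2M}\times\{0\}$. The map $x\mapsto(-x^1,-x^2,x^3)$ preserves $v$ and exchanges the two sides of the hyperplane $e^\perp$. Each side therefore carries half of $T(v)$ and half of $V(v)$. Let $w$ be equal to $v$ on one side and be even across $e^\perp$. Then $T(w)=T(v)$ and $V(w)=V(v)$, so both $v$ and $w$ are $C^1$ by \eqref{minimizer}. It follows that $\partial_ev=\partial_ew=0$ on $e^\perp$.

As $e$ is arbitrary, $v$ is constant on each sphere $|x^1|^2+|x^2|^2=r^2$ with $x^3$ fixed. Each such sphere contains a point with $x^1=0$, where $v$ vanishes. So $v=0$, a contradiction.
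\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-radial}]
Theorem~\ref{solutions} in case (H1) gives the solutions $\bar u_n$, with $\bar u_1\ge0$. They are nontrivial because $c_n^{E_r}>0$. By Lemmas~\ref{basic}(iii) and~\ref{path}, every nontrivial solution in $E$ has energy at least $c_1^{E_r}=I(\bar u_1)$. Theorem~\ref{unbounded} below gives $c_n^{E_r}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonradial}]
Theorem~\ref{solutions} gives a nontrivial solution $\tilde u$ with $I(\tilde u)\le c_1^H$ in case (H3), and solutions $\hat u_n$ with $I(\hat u_n)=c_n^H>0$ in case (H2). By Lemmas~\ref{basic}(iii) and~\ref{path}, every nontrivial solution in $H$ has energy at least $c_1^H$. So $\tilde u$ and $\hat u_1$ have least energy in their classes. Since $E_2\subset E_1$, Lemma~\ref{strict} applies to both. Finally, $I(\hat u_n)\to\infty$ by Theorem~\ref{unbounded}.
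\end{proof}

\section{Borsuk--Ulam theorem and unboundedness of minimax values}

We use the Borsuk--Ulam theorem in this form \cite[\S4]{DE}: if $U\subset\RR^n$ is a bounded open symmetric neighborhood of $0$, then every odd continuous map $\partial U\to\RR^{n-1}$ has a zero.

\begin{theorem}\label{unbounded}
In cases (H1) and (H2), $c_n^H\to\infty$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Since $H$ is separable, there are $\ell_1,\ell_2,\ldots\in H^*$ whose only common zero is $0$. Fix $R>0$. For each $n\ge2$ take $\gamma\in\Gamma_n^H$ with $\max I\circ\gamma\le c_n^H+1$, and extend it to an odd continuous map on $\RR^n$ by
$$\gamma(t\xi)=t\star\gamma(\xi)\qquad(|\xi|=1,\ t\ge1).$$
By \eqref{key}, $I\circ\gamma<0$ outside $D_n$. Since $\gamma\ne0$ on $\partial D_n$, we also have $\|\gamma(\xi)\|_{q+1}\to\infty$ as $|\xi|\to\infty$. We can thus apply the Borsuk--Ulam theorem to $U=\{\xi\ |\ \|\gamma(\xi)\|_E<R\}$ and the map $(\ell_1\circ\gamma,\ldots,\ell_{n-1}\circ\gamma)$. It gives $v_n\in H$ with
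$$\|v_n\|_E=R,\qquad\ell_1(v_n)=\cdots=\ell_{n-1}(v_n)=0,\qquad I(v_n)\le c_n^H+1 .$$
Every weak cluster point of $\{v_n\}$ is annihilated by all the $\ell_j$, so $v_n\rightharpoonup0$. By Lemmas~\ref{lieb} and~\ref{strauss}, $\int F(v_n)\to0$. One of $\|\nabla v_n\|_2$ and $\|v_n\|_{q+1}$ is at least $R/2$, so \eqref{lower} gives
$$1+\liminf_{n\to\infty}c_n^H\ge\min\Big\{\frac{R^2}8,\ \frac m{q+1}\Big(\frac R2\Big)^{q+1}\Big\}.$$
Since $R$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
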